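# Limiting Designs of Active Learning with the Multiplicative Inverse Multiquadric Kernel

Claude

*Autonomous unpublished manuscript*

## Abstract

Active learning for emulation often places each new run where the variance of a Gaussian process is largest. Song and Joseph (2025) showed that, for the multiplicative inverse multiquadric (MIM) kernel and a fixed design, this criterion becomes the MaxPro criterion as the length scales $\theta_k$ tend to zero. We remove both restrictions. For shape parameter $\alpha>1/2$, the MaxPro approximation holds uniformly along an $n$-run sequential design if and only if $n\prod_k\theta_k\to0$. When $n\prod_k\theta_k\to\infty$, we find the distribution of the design for every $\alpha>0$ and every dimension. It is an explicit product measure whose factors lie between the uniform and arcsine laws. We give an error bound that is uniform over bounded length scales, and the exact exponential rate of the maximum variance. The same distribution arises with a nugget, or with convergent parameter estimates. The Gaussian kernel gives the arcsine law at every length scale.

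# 1 Introduction

When a computer model is expensive, its runs are often chosen one at a time with the help of a Gaussian process (GP) surrogate. Let the inputs lie in $[0,1]^d$, and let $\mathcal D_n=\{\mathbf x_1,\dots,\mathbf x_n\}$ be the current design. Taking the process variance to be one, the posterior variance is

$$s_n^2(\mathbf x)=1-\mathbf r(\mathbf x)'\mathbf R^{-1}\mathbf r(\mathbf x),\tag{1}$$

where $\mathbf R$ is the correlation matrix of the design and $\mathbf r(\mathbf x)=(R(\mathbf x,\mathbf x_i))_{i\le n}$. Active Learning MacKay (ALM) starts from $n_0\ge0$ distinct points and repeatedly adds a maximizer of (1).

With the Gaussian kernel, ALM spends many runs near the boundary. Song and Joseph (2025) proposed using instead the MIM kernel

$$R(\mathbf x,\mathbf y)=\prod_{k=1}^d\left(1+\frac{(x_k-y_k)^2}{\theta_k^2}\right)^{-\alpha},\qquad\alpha>0.\tag{2}$$

Their Theorem 2, which follows the approach of Johnson et al. (1990), states that for a fixed design and a fixed $\mathbf x\notin\mathcal D_n$,

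$$\lim_{\boldsymbol\theta\to0}\frac{1-s_n^2(\mathbf x)}{\prod_k\theta_k^{4\alpha}}=\sum_{i=1}^n\prod_{k=1}^d|x_k-x_{ik}|^{-4\alpha}.\tag{3}$$

The right side is the sequential form of the MaxPro criterion (Joseph et al., 2015), which suggests that ALM fills each projection evenly. However, (3) does not say how small the length scales must be. Nor does it describe the design at the positive length scales used in practice.

Existing work does not settle these questions. In approximation theory ALM is called the $P$-greedy algorithm. Santin and Haasdonk (2017) bound its maximum variance and fill distance. General comparisons with $n$-widths (DeVore et al., 2013; Neumayer et al., 2026) preserve the order of an exponential rate but lose the constant in the exponent. They do not identify a limiting distribution.

Limiting distributions are known for *polynomial* Fekete and Leja points (Berman et al., 2011; Bloom et al., 2012), with rates for Fekete points (Dinh et al., 2017). In one dimension, Green energy is used to choose sampling points for Hardy spaces on a strip (Tanaka and Sugihara, 2019). We are not aware of an earlier limit law for ALM with the MIM or Gaussian kernel.

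In this work, we show that the behavior of ALM is governed by $n\prod_k\theta_k$. Section 2 states the results, Section 3 concludes with what remains open, and Appendix A contains the proofs.

# 2 Methodology

Fix $\Theta\ge1$ and let $\boldsymbol\theta\in(0,\Theta]^d$. Unless stated otherwise, constants $c,C>0$ depend only on $d,\alpha,\Theta$. In particular, $\boldsymbol\theta$ may vary with the final run size $n$.

Let $\nu_n$ be the empirical distribution of $\mathcal D_n$. Let $\mathcal L$ be the class of functions $h:[0,1]^d\to[0,1]$ that are 1-Lipschitz in the maximum norm. We use the Wasserstein distance

$$W(\nu,\mu)=\sup_{h\in\mathcal L}\int h\,d(\nu-\mu).$$

Projecting onto a subset of the inputs cannot increase $W$.

## 2.1 The range of the MaxPro approximation

Consider the ratio

$$Q_n(\mathbf x)=\frac{\prod_k\theta_k^{4\alpha}}{1-s_n^2(\mathbf x)}\sum_{i=1}^n\prod_{k=1}^d\{\theta_k^2+(x_k-x_{ik})^2\}^{-2\alpha}.$$

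Let $\delta_0$ be the largest correlation between two initial points, with $\delta_0=0$ if $n_0\le1$. Put

$$b=\prod_k\int_{-1}^1(1+u^2/\theta_k^2)^{-\alpha}du,\qquad\delta=\max\{\delta_0,\sqrt{nb}\}.$$

**Theorem 1.** *Consider ALM with the MIM kernel and $n\ge2$.*

*(a) For every $\alpha>0$, $\sup_{\mathbf x}|Q_n(\mathbf x)-1|\le n\delta$.*

*(b) If $\alpha>1/2$, $0<\gamma<1-1/(2\alpha)$ and $\delta<2^{-\alpha d}$, then $\sup_{\mathbf x}|Q_n(\mathbf x)-1|\le C_\gamma\delta^\gamma$.*

*(c) If $\alpha>1/2$ and $\delta_0\to0$, then $\sup_{\mathbf x}|Q_n(\mathbf x)-1|\to0$ if and only if $n\prod_k\theta_k\to0$.*

Taking $n=n_0$ in (a) recovers (3). Part (c) shows that, at fixed length scales, the approximation eventually fails.

## 2.2 The design at positive length scales

Let $K$ and $K'$ be the complete elliptic integrals of the first kind with moduli $e^{-\pi/\theta}$ and $(1-e^{-2\pi/\theta})^{1/2}$. Define

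$$p_\theta(x)=\frac{\pi}{\theta K'}\left\{(1-e^{-2\pi x/\theta})(1-e^{-2\pi(1-x)/\theta})\right\}^{-1/2},\qquad a(\theta)=\frac{\pi K}{K'}.$$

The function $p_\theta$ is a probability density on $(0,1)$. It is the Green equilibrium density of $[0,1]$ in the strip $|\operatorname{Im}z|<\theta/2$. Let $\mu_{\boldsymbol\theta}$ have density $\prod_kp_{\theta_k}(x_k)$, and set

$$L_n=\Big(d!\,n\prod_{k=1}^da(\theta_k)\Big)^{1/d}.$$

Since $a(\theta)\sim\pi\theta/2$ as $\theta\to0$, $L_n$ is comparable to $(n\prod_k\theta_k)^{1/d}$. Our main result is the following.

**Theorem 2.** *Consider ALM with the MIM kernel, any $\alpha>0$ and any initial design. Suppose that $L=L_n\ge2$, and put $\varepsilon_n=(\log L/L+n_0/n)^{1/2}$. Then*

$$W(\nu_n,\mu_{\boldsymbol\theta})\le C\varepsilon_n$$

*and*

$$-C\log L\le\log\max_{\mathbf x}s_n^2(\mathbf x)+2L\le CL\varepsilon_n.$$

*The lower bound in the last display holds for every $n$-point design.*

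Thus ALM attains the best possible constant in the exponent of the maximum variance, and its limiting design does not depend on $\alpha$.

The theorem also determines the projections. Because $p_\theta\ge\pi/(\theta K')$, the total variation distance from $p_\theta$ to the uniform law is at most $\theta(\log4)/\pi+o(\theta)$ as $\theta\to0$. Hence, when $L_n\to\infty$ and $n_0/n\to0$, *a projection is asymptotically uniform if and only if the length scales of its own inputs tend to zero*. As $\theta\to\infty$, $p_\theta$ tends to the arcsine density $1/\{\pi\sqrt{x(1-x)}\}$. This agrees with the observation of Song and Joseph that inert inputs are pushed toward the boundary.

We deduce Theorem 2 from an inequality for arbitrary designs.

**Theorem 3.** *For any $n$ distinct points with $L=L_n\ge2$, let*

$$\eta=-\frac1n\log\det\mathbf R-\frac{2d}{d+1}L.$$

*Then $\eta\ge-C\log L$ and*

$$W(\nu_n,\mu_{\boldsymbol\theta})^2\le C\,\frac{\max(\eta,0)+\log L}{L}.$$

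We will see that ALM with $n_0=0$ has $\eta\le C\log L$. The same is therefore true of maximum entropy designs, which maximize $\det\mathbf R$, and they obey the same limit law.

Implementations of ALM re-estimate the parameters and add a nugget. Neither change alters the limit.

**Theorem 4.** *Fix the initial design. Then $W(\nu_n,\mu_{\boldsymbol\theta})\to0$ in each of the following cases.*

*(a) Step $m$ uses parameters $\boldsymbol\theta^{(m)},\alpha^{(m)}$, possibly depending on the data, with $\boldsymbol\theta^{(m)}\to\boldsymbol\theta\in(0,\infty)^d$ and $0<\alpha_*\le\alpha^{(m)}\le\alpha^*<\infty$.*

*(b) The parameters are fixed, and $\mathbf R$ in (1) is replaced by $\mathbf R+\lambda\mathbf I$ with a fixed $\lambda>0$. Repeated runs are counted with multiplicity.*

## 2.3 Two comparisons

**Theorem 5.** *Consider ALM with the Gaussian kernel $\exp\{-\sum_k(x_k-y_k)^2/\theta_k^2\}$. For any fixed $\boldsymbol\theta$ and initial design, the distance $W$ from $\nu_n$ to the product of $d$ arcsine laws is $O(1/\log n)$.*

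Theorems 2 and 5 quantify the advantage of the MIM kernel. Consider the limiting fraction of runs for which a given input lies within $0.05$ of an endpoint. The uniform law gives 10%. The MIM kernel gives 10.8%, 13.7% and 21.8% for $\theta=0.02$, $0.1$ and $0.5$. The Gaussian kernel gives 28.7% for every $\theta$.

Finally, the limit law of Theorem 2 cannot hold for all pairs $(n,\boldsymbol\theta)$.

**Proposition 1.** *Let $\alpha<1/4$ and fix the initial design. If $n\to\infty$ and all $\theta_k\to0$ fast enough that $n\delta\to0$, then the ALM design for the MIM kernel converges weakly to the product of $d$ Beta$(\frac12+2\alpha,\frac12+2\alpha)$ laws.*

Here $\mu_{\boldsymbol\theta}$ tends to the uniform law, so the limits in $n$ and $\boldsymbol\theta$ do not commute. Vořechovský and Mašek (2026) report a related lack of uniformity in batch MaxPro designs.

# 3 Conclusions

The MaxPro description of ALM belongs to the regime $n\prod_k\theta_k\to0$. In the opposite regime, which includes every fixed choice of length scales, the design follows $\mu_{\boldsymbol\theta}$. For a small length scale this law is close to uniform, whereas the Gaussian kernel always leads to the arcsine law.

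Several questions remain open. For fixed $\boldsymbol\theta$ we prove the rate $n^{-1/(2d)}\sqrt{\log n}$, while no design can beat the order $n^{-1/d}$. We do not know the true rate for ALM. Apart from Proposition 1, we have no limit law when $n\prod_k\theta_k$ stays bounded. The threshold in Theorem 1(c) is established only for $\alpha>1/2$. Theorem 4 treats re-estimation and the nugget separately, not together.

# A Proofs

Write $P_m^2=\max_{\mathbf x}s_m^2(\mathbf x)$, which is nonincreasing in $m$. Let $\mathcal H$ be the reproducing kernel Hilbert space of $R$ on $\mathbb R^d$. We use the standard facts

$$s_m^2(\mathbf x)=\sup\{f(\mathbf x)^2:\|f\|_{\mathcal H}\le1,\ f|_{\mathcal D_m}=0\},\qquad\det\mathbf R=\prod_{m=0}^{n-1}s_m^2(\mathbf x_{m+1}).$$

Let $\Psi(\mathbf x)$ be the function $\omega\mapsto e^{i\omega\cdot\mathbf x}$ in $L^2$ of the spectral measure of $R$. Then $\mathbf R$ is the Gram matrix of the $\Psi(\mathbf x_i)$. Each factor of (2) is a Gaussian mixture:

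$$(1+x^2/\theta^2)^{-\alpha}=\frac{\theta^{2\alpha}}{\Gamma(\alpha)}\int_0^\infty e^{-ux^2}u^{\alpha-1}e^{-\theta^2u}\,du.\tag{4}$$

## A.1 Proof of Theorem 1

Since $Q_n=\mathbf r'\mathbf r/\mathbf r'\mathbf R^{-1}\mathbf r$, we have $|Q_n-1|\le\|\mathbf R-\mathbf I\|$. This norm is at most the largest off-diagonal row sum of $\mathbf R$.

Let $T=\int\Psi\Psi^*d\mathbf x$. By Schur's test, $\|T\|\le b$. If $\Pi$ projects onto the span of $\Psi(\mathbf x_1),\dots,\Psi(\mathbf x_m)$, then $\int(1-s_m^2)\,d\mathbf x=\operatorname{tr}(\Pi T)\le mb$. For $i\le m$, the next ALM point therefore satisfies

$$R(\mathbf x_{m+1},\mathbf x_i)^2\le1-s_m^2(\mathbf x_{m+1})\le nb.$$

So all off-diagonal entries are at most $\delta$, which proves (a).

If $\delta<2^{-\alpha d}$, each cell of the grid with sides $\theta_k$ contains at most one design point. Hence

$$\sum_{l\ne i}R_{il}\le\delta^\gamma\Big[\sum_{m\in\mathbb Z}\{1+(|m|-1)_+^2\}^{-\alpha(1-\gamma)}\Big]^d.$$

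The series converges because $2\alpha(1-\gamma)>1$. This proves (b). It also proves sufficiency in (c), since $b\le C\prod_k\theta_k$ when $\alpha>1/2$.

Conversely, suppose that $n\prod_k\theta_k\ge c_0>0$ along a subsequence. Divide axis $k$ into $\lceil1/(B\theta_k)\rceil$ equal parts. For a large constant $B=B(c_0,d,\Theta)$ there are fewer than $n$ cells, so two points $\mathbf x_i,\mathbf x_l$ share a cell. Then

$$Q_n(\mathbf x_i)\ge1+R_{il}^2\ge1+(1+B^2)^{-2\alpha d}.\qquad\square$$

## A.2 A change of variables and a determinant inequality

The map below is, up to scaling, the inverse of the ellipse-to-strip map that Hale and Trefethen (2008) use for quadrature.

**Lemma 1.** *Let $\phi(x)=\pi\int_0^xp_\theta$ and $S_\theta=\{|\operatorname{Im}z|<\theta/2\}$.*

*(i) The function $\Phi=\cos\phi$ extends to a conformal map of $S_\theta$ onto the ellipse $\{\cos w:|\operatorname{Im}w|<a(\theta)\}$. Consequently, $x(\phi)=\Phi^{-1}(\cos\phi)$ is an even, $2\pi$-periodic, analytic map of $\{|\operatorname{Im}\phi|<a(\theta)\}$ into $S_\theta$.*

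*(ii) For $\theta\le2\Theta$, we have $c\theta\le a(\theta)\le C\theta$ and $p_\theta\ge c$.*

*(iii) For $\kappa\ge1$, we have $a(\theta)\le a(\kappa\theta)\le\kappa a(\theta)$ and $\kappa^{-1}\le p_{\kappa\theta}/p_\theta\le\kappa$.*

*Proof.* Put $\zeta=e^{2\pi z/\theta}$ and $q=e^{2\pi/\theta}$. The upper half of $S_\theta$ becomes the upper half-plane, and

$$d\phi=\frac{\pi\sqrt q}{2K'}\,\frac{d\zeta}{\sqrt{\zeta(\zeta-1)(q-\zeta)}}.$$

The integrals of $|\zeta(\zeta-1)(q-\zeta)|^{-1/2}$ over $(1,q)$ and $(0,1)$ are $2K'/\sqrt q$ and $2K/\sqrt q$. So $\phi$ is the Schwarz–Christoffel map onto the rectangle $(0,\pi)\times(0,a(\theta))$. The cosine maps this rectangle onto half of the ellipse, and Schwarz reflection gives (i).

Part (ii) follows from $K\to\pi/2$ and $\theta K'/\pi\to1$ as $\theta\to0$.

By (i), $S_\theta\setminus[0,1]$ is conformally equivalent to $\{1<|w|<e^{a(\theta)}\}$. The modulus of a ring increases under inclusion. It grows by a factor of at most $\kappa$ under the $\kappa$-quasiconformal map $x+iy\mapsto x+i\kappa y$. This proves the bounds on $a$.

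Finally, $0\le u/(e^u-1)\le1$ for $u>0$. So the derivative in $\log\theta$ of the logarithm of the unnormalized density lies in $[0,1]$. Therefore $|\theta\,\partial_\theta\log p_\theta|\le1$. $\square$

For $\mathbf a\in(0,\infty)^d$, put $v(\Lambda)=\Lambda^d/(d!\prod_ka_k)$ and $|\mathbf a|=\sum_ka_k$. Comparison with unit cubes gives

$$v(\Lambda)\le N(\Lambda):=\#\{j\in\mathbb N_0^d:\mathbf a\cdot j\le\Lambda\}\le v(\Lambda+|\mathbf a|).\tag{5}$$

Let $c_j(\phi)$ be $\prod_k\cos j_k\phi_k$, normalized in $L^2$ of the uniform probability measure on $[0,\pi]^d$.

Applying an operator $A$ to $n$ vectors multiplies their Gram determinant by at most the product of the $n$ largest squared singular values of $A$. In particular, the factor is at most

$$(\|A\|_{\rm HS}^2/n)^n\ \text{ in general},\qquad\det T\ \text{ if }A=T^{1/2}\oplus I\text{ with }T\succeq I.\tag{6}$$

The next lemma perturbs a determinant by a weight, as in Berman et al. (2011). The commutator estimate in its proof follows an idea of Breuer and Duits (2014).

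**Lemma 2.** *Let $\mathbf a\in(0,B]^d$, $\Lambda\ge1$, $0\le t\le\Lambda$, $v=v(\Lambda)$ and $J=\{j\in\mathbb N_0^d:\mathbf a\cdot j\le\Lambda\}$. Let $g:[0,\pi]^d\to[0,1]$ be $B$-Lipschitz with mean $\bar g$. For points $\phi_1,\dots,\phi_n$, put $G_{il}=\sum_{j\in J}c_j(\phi_i)c_j(\phi_l)$. If $\mathbf S\succeq0$ and $S_{ii}\le Bve^{-t}$ for all $i$, then*

$$\log\det(\mathbf G+\mathbf S)+t\sum_ig(\phi_i)\le n\log(Cv)+tv\bar g+C(n+v)\frac{t^2}{\Lambda}+Cv\log(2\Lambda),$$

*where $C$ depends only on $d$ and $B$.*

*Proof.* Extend $g$ evenly and periodically to the torus. Let $\mathbf c=(c_j)_{j\in J}$ and $T_t=\int\mathbf c\mathbf c'e^{tg}\succeq I$. Put $\mathbf b_i=e^{tg(\phi_i)/2}T_t^{-1/2}\mathbf c(\phi_i)$, and write $\mathbf S$ as the Gram matrix of vectors $\mathbf s_i$.

The left side of the lemma is the log Gram determinant of the vectors $T_t^{1/2}\mathbf b_i\oplus e^{tg(\phi_i)/2}\mathbf s_i$. By (6) and Hadamard's inequality, it is at most

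$$\log\det T_t+\sum_i\log(\|\mathbf b_i\|^2+Bv).\tag{7}$$

*The vectors $\mathbf b_i$.* Let $p\in\operatorname{span}\{c_j:j\in J\}$, fix $\phi$, and put $M_k=\lceil\Lambda/a_k\rceil$. The trigonometric polynomial

$$q(u)=p(\phi+u)\prod_k\cos^{2M_k}(u_k/2)$$

has degree at most $2M_k$ in $u_k$. Hence $|q(0)|^2\le\prod_k(4M_k+1)\int|q|^2\le Cv\int|q|^2$. For $|u|\le\pi$,

$$\cos^{4M}(u/2)\le e^{-Mu^2/2}\le e^{B^2t^2/(2M)}e^{-Bt|u|}.$$

The Lipschitz condition now gives $e^{tg(\phi)}|p(\phi)|^2\le Cve^{Ct^2/\Lambda}\int|p|^2e^{tg}$. Taking the supremum over $p$ yields $\|\mathbf b_i\|^2\le Cve^{Ct^2/\Lambda}$.

*The first derivative of $f(t)=\log\det T_t$.* Let $J^\pm=\{j\in\mathbb Z^d:\sum_ka_k|j_k|\le\Lambda\}$. By (5) in dimension $d-1$, at most $Ca_kv/\Lambda$ lattice lines in direction $k$ meet $J^\pm$.

We have $f(0)=0$ and $f'(0)=\sum_{j\in J}\int gc_j^2$, where $c_j^2=\prod_{k:j_k>0}(1+\cos2j_k\phi_k)$. Telescoping this product and integrating by parts gives $\int gc_j^2\le\bar g+C\sum_{k:j_k>0}1/j_k$. Summing along lattice lines,

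$$f'(0)\le|J|\bar g+C\sum_k\frac{a_kv}{\Lambda}\Big(1+\log_+\frac{\Lambda}{a_k}\Big)\le v\bar g+\frac{Cv\log(2\Lambda)}{\Lambda}.$$

*The second derivative.* Direct differentiation gives $f''(t)=\|(I-\Pi_0)g\Pi_0\|_{\rm HS}^2$, where $\Pi_0$ projects onto $e^{tg/2}\operatorname{span}\{c_j:j\in J\}$. Let $\Pi$ project onto $e^{tg/2}\operatorname{span}\{e^{ij\cdot\phi}:j\in J^\pm\}$ on the torus. Both $\Pi$ and $g$ commute with coordinate reflections, and $\Pi$ restricts to $\Pi_0$ on functions that are even in each coordinate. Therefore

$$f''(t)\le\|[g,\Pi]\|_{\rm HS}^2=\iint|g(\phi)-g(\psi)|^2|\Pi(\phi,\psi)|^2\le C\sum_k\|[e^{i\phi_k},\Pi]\|_{\rm HS}^2.$$

The operators $(I-\Pi)e^{\pm i\phi_k}\Pi$ are contractions. Their ranks are at most the number of lattice lines in direction $k$ that meet $J^\pm$. Thus $f''\le Cv/\Lambda$. Taylor's formula and (7) finish the proof. $\square$

## A.3 Proofs of Theorems 2 and 3

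**Lemma 3.** *For any $n$ distinct points with $L=L_n\ge2$, any $h\in\mathcal L$ and any $t\ge0$,*

$$\frac1n\log\det\mathbf R+t\int h\,d\nu_n\le-\frac{2d}{d+1}L+t\int h\,d\mu_{\boldsymbol\theta}+C\Big(\log L+\frac{t^2}{L}\Big).$$

*Proof.* We may assume $t\le L$. For larger $t$ we have $t\le t^2/L$, so the claim follows from the case $t=0$.

Apply Lemma 1 in each coordinate with $\theta_k^-=(1-1/L)\theta_k$, and put $a_k=a(\theta_k^-)$. Then $n\le v(L)\le n(1+C/L)$. The map $\Psi$ is analytic on $\prod_kS_{\theta_k}$, and by (4),

$$\|\Psi(\mathbf z)\|^2=\prod_k\{1-4(\operatorname{Im}z_k)^2/\theta_k^2\}^{-\alpha}\le L^{\alpha d}\quad\text{on }\prod_kS_{\theta_k^-}.$$

Expand $\Psi(\mathbf x(\phi))=\sum_j\psi_jc_j(\phi)$. Parseval's identity on the tori $\operatorname{Im}\phi=-\rho\mathbf a$, with $\rho\uparrow1$, gives

$$\sum_j\|\psi_j\|^2e^{2\mathbf a\cdot j}\le2^dL^{\alpha d}.$$

Let $\phi_i$ correspond to $\mathbf x_i$, and write $e^{-\mathbf a\cdot j}=e^{-L}e^{(L-\mathbf a\cdot j)_+}e^{-(\mathbf a\cdot j-L)_+}$. Using both parts of (6),

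$$\log\det\mathbf R\le n\log\frac{2^dL^{\alpha d}}{n}-2nL+2\sum_j(L-\mathbf a\cdot j)_++\log\det\mathbf M,$$

where $M_{il}=\sum_je^{-2(\mathbf a\cdot j-L)_+}c_j(\phi_i)c_j(\phi_l)$. By (5),

$$\sum_j(L-\mathbf a\cdot j)_+=\int_0^LN(u)\,du\le\frac{nL}{d+1}+Cn.$$

Take $\Lambda=L+t$. Then $\mathbf M\preceq\mathbf G+\mathbf S$, where $\mathbf S$ is the part of $\mathbf M$ with $\mathbf a\cdot j>\Lambda$. Its diagonal satisfies

$$S_{ii}\le2^de^{-2t}\sum_{m\ge0}e^{-2m}N(\Lambda+m+1)\le Cv(\Lambda)e^{-t}.$$

Also $v(\Lambda)\le n\{1+C(1+t)/L\}$. The function $g(\phi)=h(\mathbf x(\phi))$ is $C$-Lipschitz by Lemma 1(ii), and $\bar g=\int h\,d\mu_{\boldsymbol\theta}+O(1/L)$ by Lemma 1(iii). Now apply Lemma 2. The terms $\pm n\log n$ cancel, and the claim follows. $\square$

*Proof of Theorem 3.* In Lemma 3, take first $t=0$ and then $t^2=L\{\max(\eta,0)+\log L\}$. $\square$

**Lemma 4.** *If $L=L_n\ge2$, every design of $m\le n$ points has $P_m^2\ge L^{-C}e^{-2L_m}$.*

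*Proof.* Let $\theta_k^+=(1+1/L)\theta_k$ and $a_k=a(\theta_k^+)$. Consider first one coordinate, with $\Phi$ and $\phi$ taken from Lemma 1 for $\theta^+$.

The Fourier transform of the kernel is $\theta\,\widehat k(\theta\omega)$, where

$$\widehat k(u)=\frac{2\sqrt\pi}{\Gamma(\alpha)}\Big(\frac{|u|}2\Big)^{\alpha-1/2}K_{\alpha-1/2}(|u|)\ge\frac{c\,e^{-|u|}}{1+|u|}$$

and $K_{\alpha-1/2}$ is the modified Bessel function. It follows that

$$\frac1{\theta\,\widehat k(\theta\omega)}\le\frac{CL^2}{\theta^2}\,\frac{\sinh(\theta^+\omega)}{\omega}.$$

By the Paley–Wiener theorem, $\sinh(\theta^+\omega)/\omega$ is the Fourier weight of the area norm of analytic functions on $S_{\theta^+}$.

The Chebyshev polynomials $U_{j-1}$ are orthogonal for area measure on the ellipse (Davis, 1963). Hence the functions $e_j=\Phi'U_{j-1}(\Phi)$, $j\ge1$, are orthogonal on $S_{\theta^+}$, with squared norms

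$$\frac{\pi\sinh(2ja)}{2j}\le\pi ae^{2ja}.$$

On $(0,1)$ we have $e_j=-\pi p_{\theta^+}\sin j\phi$.

Now take tensor products. Let $J=\{j\in\mathbb N^d:\mathbf a\cdot j\le\Lambda\}$, where all $j_k\ge1$, and let $f_\gamma=\sum_{j\in J}\gamma_j\prod_ke_{j_k}(x_k)$. The preceding bounds and Lemma 1(ii) give

$$\|f_\gamma\|_{\mathcal H}^2\le CL^{2d}e^{2\Lambda}\|\gamma\|^2\Big/\prod_ka_k.$$

Choose $\Lambda=(1+1/L)L_m+1+|\mathbf a|$. By (5) and Lemma 1(iii),

$$|J|\ge v(\Lambda-|\mathbf a|)\ge m+v(1).$$

So the vectors $\gamma$ for which $f_\gamma$ vanishes on the design form a space of dimension $r\ge v(1)=1/(d!\prod_ka_k)$.

Take an orthonormal basis of this space. The sum of the squares of the corresponding sine polynomials has mean $2^{-d}r$. Since $p_{\theta^+}\ge c$, there are a point $\mathbf x$ and a unit vector $\gamma$ in the space with $f_\gamma(\mathbf x)^2\ge cr$. Therefore

$$s_m^2(\mathbf x)\ge cL^{-2d}e^{-2\Lambda}\ge L^{-C}e^{-2L_m}.\qquad\square$$

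*Proof of Theorem 2.* The lower bound on the variance is Lemma 4. The other two bounds are trivial unless $\varepsilon_n$ is small. So we may assume that $L$ is large and $n_0\le n/4$.

By Lemma 4, $z_m:=\log P_m^2+2L_m+C\log L\ge0$ for $m\le n$. Let $\mathbf R_1$ be the correlation matrix of the $n_1=n-n_0$ points chosen by ALM. Discarding the initial points can only increase conditional variances, so $\det\mathbf R_1\ge\prod_{m=n_0}^{n-1}P_m^2$. Moreover,

$$\sum_{m<n}L_m\le\frac{d}{d+1}nL,\qquad nL\le n_1L_{n_1}+2n_0L.$$

Consequently,

$$\log\det\mathbf R_1\ge-\frac{2d}{d+1}n_1L_{n_1}+\sum_{m=n_0}^{n-1}z_m-CnL\varepsilon_n^2.$$

The new points thus have $\eta\le CL\varepsilon_n^2$, and Theorem 3 applies to them. Restoring the initial points changes $W$ by at most $n_0/n$. This proves the bound on $W$.

The inequality $\eta\ge-C\log L$ also gives $\sum z_m\le CnL\varepsilon_n^2$. For each of the last $\lceil n\varepsilon_n\rceil$ indices we have $P_m\ge P_n$ and $L_m\ge L(1-C\varepsilon_n)$. Hence

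$$\lceil n\varepsilon_n\rceil(\log P_n^2+2L-CL\varepsilon_n)\le CnL\varepsilon_n^2,$$

which is the remaining bound. $\square$

## A.4 Proof of Theorem 4

*(a)* Fix $0<\rho<1/2$. Comparing the mixing densities in (4) shows that, for all large $m$,

$$c_\rho R_{(1+\rho)\boldsymbol\theta,\alpha^*}\preceq R_{\boldsymbol\theta^{(m)},\alpha^{(m)}}\preceq C_\rho R_{(1-\rho)\boldsymbol\theta,\alpha_*}.$$

Conditional variances are monotone in this order. Apply Lemma 4 to the kernel on the left. It shows that the point selected at step $m$ has conditional variance at least $\exp\{-2(1+\rho)L_m-O(\log m)\}$ under the kernel on the right.

For that kernel the design therefore has $\eta\le4\rho L_n+o(L_n)$, after discarding finitely many points. Theorem 3 gives $\limsup W(\nu_n,\mu_{(1-\rho)\boldsymbol\theta})\le C\sqrt\rho$, with $C$ independent of $\rho$. Let $\rho\to0$.

*(b)* Here constants may depend on all fixed quantities, and $a_k=a(\theta_k)$. For a finite measure $\xi$ on the cube, put

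$$A_\xi=I+\lambda^{-1}\!\int\Psi\Psi^*d\xi,\qquad F(\xi)=\log\det A_\xi,\qquad w_\xi=\lambda^{-1}\Psi^*A_\xi^{-1}\Psi.$$

The functional $F$ is concave, with gradient $w_\xi$. Fredholm's expansion is

$$e^{F(\xi)}=\sum_{m\ge0}\frac{\lambda^{-m}}{m!}\int\det\mathbf R(\mathbf x_1,\dots,\mathbf x_m)\,d\xi^{\otimes m}.\tag{8}$$

It shows that $t\mapsto F(e^{th}\xi)$ is convex.

*Step 1: nearly optimal measures.* Let $F^*(\tau)$ be the supremum of $F$ over measures of mass $e^\tau$. It is convex in $\tau$. Put $V=v(\tau/2)$ and $F_0(\tau)=\tau V/(d+1)$, so that $F_0'=V$.

Let $\xi$ have mass $e^\tau$ with $\tau$ large. Let $h\in\mathcal L$, $\bar h=\int h\,d\mu_{\boldsymbol\theta}$ and $0\le t\le\tau^{2/3}$. We claim that

$$F(e^{th}\xi)\le F_0(\tau+t\bar h)+CV\tau^{1/3}.\tag{9}$$

Indeed, by Lemma 3, when $L_m\ge2$ the $m$th term of (8) for $e^{th}\xi$ is at most

$$\frac1{m!}\exp\Big[m\Big\{\tau+t\bar h-\frac{2d}{d+1}L_m+C\Big(\log L_m+\frac{t^2}{L_m}\Big)\Big\}\Big].$$

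The exponent is negative if $L_m>2\tau$. Otherwise its error term is $O(V\tau^{1/3})$, and its main part is at most $F_0(\tau+t\bar h)$, as one sees by maximizing over $m$. The finitely many terms with $L_m<2$ are $e^{O(\tau)}$. This proves (9).

Spreading the mass equally over a noiseless ALM design of $\lfloor V\rfloor$ points gives $F^*\ge F_0-CV\log\tau$, by Lemma 4. Hence $F^*=F_0+O(V\tau^{1/3})$. By convexity, the one-sided derivatives of $F^*$ are $(1+o(1))V$.

Now suppose that $F(\xi)\ge F^*(\tau)-O(V)$, and take $t=\tau^{2/3}$. Convexity gives

$$\int hw_\xi\,d\xi\le\frac{F(e^{th}\xi)-F(\xi)}t\le V(\bar h+o(1)),$$

$$\int w_\xi\,d\xi\ge\frac{F(\xi)-F^*(\tau-t)}t\ge V(1-o(1)).$$

Using both $h$ and $1-h$, we conclude that

$$\int hw_\xi\,d\xi=V(\bar h+o(1)).\tag{10}$$

*Step 2: the ALM sequence.* This step is a variant of the analysis of Wynn's (1970) algorithm. Let $\xi_m=m\nu_m$, so that $\lambda w_{\xi_m}$ is the posterior variance. Write

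$$w_m=\max w_{\xi_m},\qquad d_m=\int w_{\xi_m}d\xi_m,\qquad V_m=v(\tfrac12\log m),\qquad\Delta_m=F^*(\log m)-F(\xi_m)\ge0.$$

The sequence $w_m$ is nonincreasing, and $F(\xi_{m+1})-F(\xi_m)=\log(1+w_m)$. So $(m-n_0)\log(1+w_m)\le F^*(\log m)$, which gives $w_m^2=o(1/m)$. Concavity gives $\Delta_m\le mw_m-d_m$. Therefore

$$\Delta_{m+1}-\Delta_m\le(1+o(1))\frac{V_m}m-w_m\le\frac{(1+o(1))V_m-d_m-\Delta_m}{m}.\tag{11}$$

Thus $m\Delta_{m+1}-(m-1)\Delta_m\le(1+o(1))V_m-d_m$. Summing gives $\Delta_m=O(V_m)$. Then (10) applies and gives $d_m\sim V_m$. Summing again gives $\Delta_m=o(V_m)$.

Next, sum the first inequality of (11) over $(1-\rho)n\le m<n$, and let $\rho\to0$ after $n\to\infty$. This yields $nw_n\le(1+o(1))V_n$.

The $n$ numbers $w_{\xi_n}(\mathbf x_i)$ are thus at most $(1+o(1))V_n/n$, and their sum is $(1+o(1))V_n$. It follows that $\sum_i|w_{\xi_n}(\mathbf x_i)-V_n/n|=o(V_n)$. Now (10) gives $\int h\,d\nu_n\to\bar h$ for every $h\in\mathcal L$. On the cube this is equivalent to convergence in $W$. $\square$

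## A.5 Proof of Theorem 5

Constants may now depend on $\boldsymbol\theta$ and $n_0$. Let $\ell$ be the least integer with $\binom{\ell+d}d>n$.

Some polynomial $p$ of total degree at most $\ell$ vanishes on $\mathcal D_n$ and has supremum norm one on the cube. By Bernstein's growth inequality and Cauchy's estimates, its monomial coefficients are at most $e^{C\ell}$ in absolute value. The functions

$$\prod_ke^{-x_k^2/\theta_k^2}\frac{(\sqrt2x_k/\theta_k)^{j_k}}{\sqrt{j_k!}}$$

are orthonormal in $\mathcal H$. Testing with $p(\mathbf x)\exp(-\sum_kx_k^2/\theta_k^2)$ gives $P_n\ge e^{-C\ell}\ell^{-\ell/2}$.

For $n_0<m\le n$, let $u_m(\mathbf x)$ be the conditional covariance of the GP at $\mathbf x$ and $\mathbf x_m$ given $\mathcal D_{m-1}$, divided by $P_{m-1}^2$. The ALM rule implies $|u_m|\le1$ on the cube and $\|u_m\|_{\mathcal H}\le1/P_n$. The matrix $(u_m(\mathbf x_i))_{n_0<m,i\le n}$ is unit triangular.

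Put $x_k=(1-\cos\phi_k)/2$, which carries the uniform law to the arcsine law. We have

$$|u_m(\mathbf z)|\le P_n^{-1}\exp\Big\{2\sum_k(\operatorname{Im}z_k)^2/\theta_k^2\Big\}.$$

Shifting contours to $|\operatorname{Im}\phi_k|=\frac12\log\ell$ bounds the coefficient of $c_j$ in $u_m$ by $e^{C\ell}\ell^{(\ell-|j|)/2}$. Truncation to $|j|\le\Lambda=\ell(1+C_1/\log\ell)$ therefore has uniform error at most $e^{-\ell}$, if $C_1$ is a large constant.

By Bessel's inequality, the matrix of retained coefficients has squared norm at most $n$. So the Gram matrix of the vectors $(u_m(\mathbf x_i))_m$, which has determinant one, is $\preceq2n(\mathbf G+\mathbf S)$. Here $\mathbf G$ is as in Lemma 2 with $\mathbf a=(1,\dots,1)$, and $S_{ii}\le e^{-2\ell}$.

Apply Lemma 2 with $g=h\circ\mathbf x$ and $t=\sqrt{\ell\log\ell}$. Since $v(\Lambda)=n\{1+O(1/\log\ell)\}$, we obtain

$$\int h\,d\nu_n\le\bar g+C/\log\ell+C\sqrt{\log\ell/\ell}$$

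uniformly over $h\in\mathcal L$. As $\log\ell$ is comparable to $\log n$, the theorem follows. $\square$

## A.6 Proof of Proposition 1

We use the standard argument for greedy energy points (López García and Saff, 2010). Let $\beta$ be the stated product law and

$$E_{\boldsymbol\theta}(\mathbf x,\mathbf y)=\prod_k\{\theta_k^2+(x_k-y_k)^2\}^{-2\alpha}.$$

The classical identity of Pólya and Szegő (1931) is

$$\int_0^1|x-y|^{-s}\{y(1-y)\}^{(s-1)/2}dy=\frac{\pi}{\cos(\pi s/2)},\qquad0\le x\le1,\ 0<s<1.$$

With $s=4\alpha$, it shows that $\int E_0(\mathbf x,\cdot)\,d\beta$ equals a constant $I$ on the cube.

By Theorem 1(a), each ALM point minimizes $\sum_{i\le m}E_{\boldsymbol\theta}(\cdot,\mathbf x_i)$ up to a factor $1+o(1)$, uniformly in $m<n$. Averaging over $\beta$ bounds the minimum by $mI$. Hence the sum of $E_{\boldsymbol\theta}$ over unordered pairs that include an ALM point is at most $(1+o(1))n^2I/2$.

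For any fixed positive $\boldsymbol\theta^*$, the kernel $E_{\boldsymbol\theta^*}$ is continuous and is eventually at most $E_{\boldsymbol\theta}$. So every weak limit point $\nu$ of $\nu_n$ satisfies $\iint E_{\boldsymbol\theta^*}d\nu\,d\nu\le I$. Monotone convergence gives the same bound for $E_0$. Therefore

$$\iint E_0\,d(\nu-\beta)\,d(\nu-\beta)\le0.$$

Since $E_0$ is a positive mixture of Gaussian kernels, this forces $\nu=\beta$. $\square$
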